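\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\el}{{\underline\ell}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}
\newcommand{\topic}[1]{\par\medskip\noindent{\it #1}\par\smallskip}

\begin{document}
\title[Non-mixing configurations and CLT]{Non-mixing configurations and CLT\\ for all mixing algebraic $\Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every mixing $\Z^d$-action by automorphisms of a compact abelian group, we find the exact order of growth of the number of non-mixing configurations, and a necessary and sufficient condition for the Central Limit Theorem for weighted sums. The CLT holds along every F\o{}lner sequence and along almost every path of every non-trivial random walk. It holds for all uniformly small weights if and only if the action is $3$-mixing.

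We also show that the decomposition theorem of Cohen and Conze for special polynomials holds without enlarging the family of basic relations.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Consider a mixing $\Z^d$-action $\el\mapsto T^\el$ by automorphisms of a compact abelian group $G$ with Haar measure $\mu$. (Commuting surjective endomorphisms are included through their natural extension.) For a regular function $f$ and real weights $w_n$, for instance the indicators of finite sets or the local times of a random walk, we study the limit laws of
$$S_nf=\|w_n\|_2^{-1}\sum_{\el\in\Z^d}w_n(\el)\,T^\el f .$$

If $G$ is connected, the action is mixing of all orders \cite{SW}, and limit theorems follow from the method of cumulants \cite{CC17}. Ledrappier's example \cite{Le} is not $3$-mixing, but Arenas-Carmona, Berend and Bergelson \cite{ABB} showed that its non-mixing configurations are rare. Cohen and Conze \cite{CC16} extended this to the actions on $\F_p^\Z$ defined by a family $\cR$ of polynomials in one variable. They decompose a relation with $r$ terms into $O(r^\theta)$ basic relations, taken from an enlargement of $\cR$ which depends on $r$. They deduce that a finite set $D$ carries $O(|D|^{(r-1)/2}(\log\diam D)^{O_r(1)})$ non-zero cumulants of order $r\ge3$. This gives the CLT for F\o{}lner sequences with $\log\diam D_n=|D_n|^{o(1)}$ and for recurrent planar walks with finite variance.

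We strengthen each of these results. In Theorem \ref{dec} the decomposition is obtained, with a polynomial bound, inside $\cR$ itself. The other results hold for every $G$ and every mixing action.
\begin{itemize}
\item[-] If the action is $s$-mixing, the number of non-zero cumulants of order $r$ in $D$ is
$$O\bigl(|D|\,(\log\diam D)^{\lfloor (r-2)/(s-1)\rfloor}\bigr).$$
This order is attained, for every $r$, by every action which is $s$-mixing and not $(s+1)$-mixing (Theorem \ref{cum}).
\item[-] If $\|w_n\|_\infty=o(\|w_n\|_2)$, all limit laws are mixtures of centered normal laws, and we characterize the normal case (Theorem \ref{main}). The CLT can fail only if the weights charge a geometric progression (Theorem \ref{crit}). It never fails if and only if the action is $3$-mixing (Theorem \ref{three}).
\item[-] The CLT holds for F\o{}lner sequences with no condition on the diameter (Theorem \ref{fol}), and for random walks with no moment condition (Theorem \ref{rw}).
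\end{itemize}

Section 1 introduces the fields attached to an action and recalls earlier work on $S$-unit equations. Relations between characters are studied in Section 2, and limit theorems in Section 3. An appendix gathers some standard algebra. The letters $C,c$ denote positive constants which may vary.

\section{\bf Algebraic actions and their associated fields}

\subsection{\bf The dual module}\

\topic{Notations}

The dual group $\widehat G$ is written additively, and $\chi_y$ is the character corresponding to $y\in\widehat G$. It is a module over $\mathcal L=\Z[\Z^d]$, with $T^\el\chi_y=\chi_{T^\el y}$. Mixing, which is assumed throughout, means that $T^\el y\ne y$ for $\el\ne0$ and $y\neq0$. The action is $s$-mixing ($s\ge2$) if and only if no equation
\begin{equation}\label{eq}
T^{\el_1}m_1+\dots+T^{\el_r}m_r=0,\qquad m_i\in\widehat G\setminus\{0\},
\end{equation}
with $2\le r\le s$ has a sequence of solutions in which all the mutual distances $|\el_i-\el_j|$ tend to infinity. A vanishing sum is {\it non-degenerate} if no proper non-empty subsum vanishes.

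The following form of the reduction to associated primes (cf.\ \cite{Sch}) is proved in the appendix.

\begin{lem}\label{filt}
Let $M$ be a finitely generated submodule of $\widehat G$. There are submodules $0=M_0\subset\dots\subset M_J=M$, prime ideals $\mathfrak p_j$ such that $\mathcal L/\mathfrak p_j$ embeds in $M$, and $\mathcal L$-linear maps $\phi_j:M_j\to\operatorname{Frac}(\mathcal L/\mathfrak p_j)$ with kernel $M_{j-1}$.
\end{lem}

We call these fraction fields the {\it fields of $M$}, and $M_j\setminus M_{j-1}$ the $j$-th {\it layer}. On such a field $K$, $T^\el$ acts as multiplication by an element $\gamma^\el$. By mixing, $\el\mapsto\gamma^\el$ is injective. So $\phi_j$ is injective on each orbit of the $j$-th layer.

\topic{Positive characteristic}

If $K$ has characteristic $p$, let $\F_q$ be the algebraic closure of $\F_p$ in $K$. Let $\Gamma$ be the group of elements of $K^*$ having a positive power in $\gamma^{\Z^d}$. Put $K_n=\{z^{p^n}:z\in K\}$ and $\Gamma_n=\Gamma\cap K_n$, the group of $p^n$-th powers in $\Gamma$. The map $\gamma^\el\mapsto\el$ extends to a homomorphism $\operatorname{Log}:\Gamma\to\Q^d$. Its kernel is $\F_q^*$, its image is a lattice, and (see the appendix)
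\begin{equation}\label{gam}
[\Gamma_n:\Gamma_{n+1}]=p^d,\qquad\bigcap_n\Gamma_n=\F_q^*,\qquad\bigcap_n\Gamma K_n^*=\Gamma .
\end{equation}

\subsection{\bf Non-mixing tuples and $S$-unit equations}\

In characteristic zero we use the theorem of Evertse, Schlickewei and Schmidt.

\begin{thm}[\cite{ESS}]\label{ess}
Let $K$ be a field of characteristic $0$ and $a_1,\dots,a_r\in K^*$. Up to a common factor, the number of non-degenerate solutions of $\sum a_ix_i=0$ in a subgroup of $K^*$ of rank $d$ is bounded in terms of $r$ and $d$.
\end{thm}

In characteristic $p$, say that $K$ has property $(I_s)$ if no non-empty sum of at most $s$ elements of $\Gamma$, pairwise distinct modulo $\F_q^*$, is zero.

\begin{lem}\label{Is}
If the action is $s$-mixing, every field of $M$ of positive characteristic has property $(I_s)$.
\end{lem}
\begin{proof}
A forbidden relation $\sum z_i=0$ gives $\sum z_i^{p^n}=0$ for all $n$. Along a subsequence, $z_i^{p^n}=a_i\gamma^{\el_i(n)}$ with fixed $a_i$. The $\el_i(n)$ move apart because the $\operatorname{Log}z_i$ are distinct. Clearing denominators and embedding $\mathcal L/\mathfrak p_j$ in $M$, we contradict $s$-mixing.
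\end{proof}

The converse is essentially Masser's theorem \cite{Ma}. Derksen and Masser \cite{DM} describe the non-degenerate solutions of an equation with $r$ terms over $K$ by at most $r-2$ independent Frobenius maps, and show that $r-2$ may be needed. For a fixed equation this gives $O((\log L)^{r-2})$ solutions of size $L$ (cf.\ \cite[Lemma 4.4]{BS}). For three terms, bounds independent of the coefficients go back to Voloch \cite{Vo}. We shall use the Frobenius descent of these authors. We need from it uniformity in the coefficients, the dependence on $s$, and estimates with weights.

\section{\bf Special polynomials and non-mixing configurations}

\subsection{\bf Decomposition of special $\cR$-polynomials}\

This subsection concerns the model of \cite[Section 2]{CC16} and is independent of the rest of the paper. Let $\cR=(R_1,\dots,R_d)$ be distinct monic prime polynomials in $\F_p[x]$, with $R_1=x$. Put $A=\F_p[x,R_1^{-1},\dots,R_d^{-1}]$ and $d_0=\sum\deg R_k$.

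The {\it special $\cR$-polynomials} form the kernel of the map $\F_p[x_1^{\pm},\dots,x_d^{\pm}]\to A$, $x_k\mapsto R_k$. This ideal is generated by the $x_k-R_k(x_1)$. A {\it generalized basic special} (gbs) $\cR$-polynomial is one of the form $\underline x^{\el}(x_k-R_k(x_1))^{p^n}$. For special $F$, let $\tau(F)$ be the least number of gbs $\cR$-polynomials of which $F$ is an $\F_p$-linear combination. Then $\tau$ is subadditive, $\tau(F^p)\le\tau(F)$, and $\tau(PF)\le k\,\tau(F)$ if $P$ has $k$ terms.

\topic{Notations and a preliminary result}

Write a non-zero $y\in A$ as $P(x)\underline R^\el$, with $P$ a polynomial prime to all the $R_k$. Put $\|y\|=\deg P$ and $[y]=P(x_1)\underline x^\el$, with $\|0\|=0$ and $[0]=0$. Let $A_H=\{y:\|y\|\le H\}$.

For a power $Q$ of $p$, a {\it $Q$-form} is an additive map $\lambda:A\to A$ with $\lambda(a^Qz)=a\lambda(z)$. The expansion $z=\sum_{0\le i<Q}x^i(\Lambda_iz)^Q$ defines $Q$-forms $\Lambda_i$. Reducing $\el$ modulo $Q$, we see that
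\begin{equation}\label{car}
\text{if }\|z\|<Q,\text{ then }\Lambda_iz=ab_i\text{ for one unit }a\text{ and polynomials }b_i\text{ of degree}\le d_0 .
\end{equation}
In \cite{CC16} a group of terms is eliminated by a derivation, which creates new prime factors. A $Q$-form with $Q$ large enough avoids this.

\begin{lem}\label{sep}
There are integers $H\ge d_0$ and $L$, with $p^L>H$, having the following property. Let $y,y'\in A_H\setminus\{0\}$, $j\ge1$, $Q=p^{j+L}$, and suppose that $y/y'$ is not the $p^j$-th power of a unit. Then there is a $Q$-form $\lambda$ with $\lambda y=1$ and $\lambda y'=0$, such that $\lambda$ and the forms $\lambda_i=\Lambda_i-(\Lambda_iy)\lambda$ preserve $A_H$.
\end{lem}
\begin{proof}
Write $\Lambda_iy=ab_i$ and $\Lambda_iy'=a'b_i'$ as in (\ref{car}). If the pairs $(b_i,b_i')$ generate $A^2$, write $(1,0)=\sum e_i(b_i,b_i')$ and take $\lambda=a^{-1}\sum e_i\Lambda_i$. The pairs belong to a finite set depending only on $\cR$. So we can choose the $e_i$ in such a finite set too, with a bounded number of them non-zero. By (\ref{car}), for $\|z\|<Q$ the elements $\lambda z,\lambda_iz$ lie, up to units, in a finite set depending only on $\cR$. This defines $H$. We choose $L$ with $p^L>H(2H+d_0+1)$.

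Suppose that the pairs do not generate $A^2$. Then there are $\xi\in\overline{\F}_p$, not a root of any $R_k$, and $(\alpha,\alpha')\ne(0,0)$ in $\overline{\F}_p^{\,2}$ such that all the $\alpha\Lambda_iy+\alpha'\Lambda_iy'$ vanish at $\xi^Q$. Hence $\alpha y+\alpha'y'$ vanishes at $\xi$ to order at least $Q$. The orders of $y,y'$ at $\xi$ are at most $H$. So $y/y'$ takes at $\xi$ a finite non-zero value, with multiplicity at least $Q-H$.

Write $y/y'=z^{p^i}$, where $z\in\F_p(x)$ is not a $p$-th power. If $y/y'$ is a unit, then $i<j$; otherwise $p^i\le H$. The logarithmic derivative of $z$ is non-zero, vanishes at infinity, and has at most $2H+d_0$ poles, all simple. Its numerator thus has degree less than $2H+d_0$, and $z-z(\xi)$ has order at most $2H+d_0$ at $\xi$. Therefore $Q-H\le Hp^j(2H+d_0)$, a contradiction.
\end{proof}

\begin{thm}\label{dec}
There are constants $C,\theta$, depending only on $\cR$, such that every special $\cR$-polynomial with $r$ terms is a sum of at most $Cr^\theta$ gbs $\cR$-polynomials.
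\end{thm}
\begin{proof}
Consider more generally $F=\sum[y_k]$, where $y_1+\dots+y_r=0$ and $y_k\in A_H\setminus\{0\}$. For a form $\lambda$ preserving $A_H$, the polynomial $F_\lambda=\sum[\lambda y_k]$ is of the same kind once zero terms are discarded. Two terms are in the same {\it class of level $n\ge1$} if their ratio is the $p^n$-th power of a unit. There are at most $p^{H+1+d}$ classes of level $1$, and a class splits into at most $p^d$ classes of the next level. Put $\kappa=1$ if some largest class of level $1$ consists of units, and $\kappa=H+1$ otherwise. We prove by induction on $r$ that $\tau(F)\le\kappa C_0r^\theta$. The constants $C_0,\theta$ are chosen last.

Let $E_0$ be the set of all terms, and $E_n$ a largest class of level $n$ in $E_{n-1}$. If $\kappa=1$, take $E_1$ made of units. Put $\Delta_n=|E_{n-1}\setminus E_n|$. If all the $\Delta_n$ vanish, the terms are proportional over $\F_p$ and $F=0$. Otherwise choose $j$ maximizing $2^{-j}\Delta_j$, and put $\Delta=\Delta_j$. For every $N$, at most $2^{N-j+1}\Delta$ terms lie outside $E_N$. Choose $y\in E_{j+L}$, and choose $y'$ in a largest class of level $j+L$ in $E_{j-1}\setminus E_j$. Both of these classes have at least $c\Delta$ terms.

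Let $1\le N\le j+L$, and let $\lambda$ be a $p^N$-form preserving $A_H$, with $\lambda y=1$. For $z\in E_N$ we have $[z]=[y][\lambda z]^{p^N}$. Hence
\begin{equation}\label{proj}
F=[y]F_\lambda^{p^N}+F',\qquad\tau(F)\le\kappa\,\tau(F_\lambda)+\tau(F'),
\end{equation}
where $F'$ is special and has at most $(H+1)^22^{N-j+2}\Delta$ monomials. We view $F'$ as a relation between units. Fix a small constant $\eta>0$.

a) Suppose that $\Delta\le\eta r$. Take $N=j+L$ and $\lambda$ from Lemma \ref{sep}. Then $F'$ has at most $C\Delta\le r/2$ terms, and $F_\lambda$ has at most $r-c\Delta$ terms. At least $r-2^{L+1}\Delta$ of the latter are units, so the factor $\kappa$ of $F_\lambda$ is $1$ if $\eta$ is small. For large $\theta$ we get
$$\tau(F)\le\kappa C_0\bigl((r-c\Delta)^\theta+(C\Delta)^\theta\bigr)\le\kappa C_0r^{\theta-1}(r-c\Delta+2^{1-\theta}C\Delta)\le\kappa C_0r^\theta .$$

b) Suppose that $\Delta>\eta r$. Fix $B$ with $2^B\ge8(H+1)^2$. If $j\le B+L$, then $Q=p^{j+L}$ is bounded. With the forms of Lemma \ref{sep}, the polynomials
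$$[z]-[y][\lambda z]^Q-\sum_{i<Q}x_1^i[\lambda_iz]^Q,\qquad z\in A_H,$$
are special. Up to a monomial factor they lie in a finite set depending only on $\cR$, since $A_H$ is finite modulo $Q$-th powers of units. So
$$\tau(F)\le Cr+(H+1)\tau(F_\lambda)+\sum_{i<Q}\tau(F_{\lambda_i}).$$
As $\lambda y'=0$ and $\lambda_iy=0$, each relation on the right has at most $(1-c\eta)r$ terms.

If $j>B+L$, write $y=P\underline R^\el$, and first apply (\ref{proj}) with $N=j-B$ and the $p^N$-form $\lambda z=P(0)^{-1}\Lambda_0(\underline R^{-\el}z)$. Then $F'$ has at most $r/2$ terms. Our two classes are sent into two classes of level $B+L$ of $F_\lambda$, which are distinct at level $B$. We can therefore split $F_\lambda$ as above, with $B$ in place of $j$.

In both situations $\tau(F)\le Cr+CC_0(1-c\eta)^\theta r^\theta$. This is at most $C_0r^\theta$ for large $C_0$ and $\theta$.
\end{proof}

We do not determine the best $\theta$. For Ledrappier's example the growth is known to be superlinear \cite[Theorem 5.2]{BHM}.

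\subsection{\bf Frobenius descent}\

We return to general actions. Fix a field $K$ of $M$ of characteristic $p$. Vectors of $K^r$ are multiplied coordinatewise. For $y\in(K^*)^r$, let $\rk_n(y)$ be the dimension of the $K_n$-span of $y_1,\dots,y_r$. Then $k_n(y)=r-\rk_n(y)$, the dimension of the space of $K_n$-linear relations between the $y_i$, is non-increasing in $n$. We call $y$ {\it connected over $K_n$} if, for every proper non-empty set $I$ of indices, the $K_n$-spans of $(y_i)_{i\in I}$ and $(y_i)_{i\notin I}$ meet non-trivially.

We need Kneser's inequality for coordinatewise products, due to Mirandola and Z\'emor \cite[Theorem 3.3]{MZ}. For a field $F$ and non-zero subspaces $U,W\subset F^r$, the span $UW$ of the products satisfies
\begin{equation}\label{kn}
\dim UW\ge\dim U+\dim W-\dim\{c\in F^r:cUW\subset UW\}.
\end{equation}

\begin{lem}\label{desc}
Let $a\in(K^*)^r$ satisfy $k_j(a)=k_{j+m}(a)=k$, with $m\ge1$. Let $y_i=a_ibz_i^{p^j}$, with $b,z_i\in\Gamma$, be a non-degenerate solution of $\sum y_i=0$. Then:

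a) $z$ is connected over $K_m$;

b) $k_{j+m}(y)\le k+1-\rk_m(z)$;

c) if $z_1\notin\Gamma_1$ and $z_3,\dots,z_r\in\Gamma_1$, then $y_1/y_2=\rho^{p^j}$, where $\rho$ depends only on the classes of $z_1,z_2$ modulo $\Gamma_1$.
\end{lem}
\begin{proof}
The $K$-space $V=\{t\in K^r:\sum a_it_i^{p^j}=0\}$ has dimension $k$. The $K_m$-space $V_0=V\cap K_m^r$ also has dimension $k$, so it spans $V$. Hence $V$ is stable under every $K_m$-linear map $\pi:K\to K$, applied to each coordinate. We have $z\in V$, and $1_Iz\notin V$ for proper non-empty $I$.

a) Otherwise $\pi(z)=1_Iz$ for some such $\pi$ and $I$.

b) Let $U=\{\pi(z):\pi\in\operatorname{Hom}_{K_m}(K,K_m)\}$ and $W=\{c\in K_m^r:cz\in V\}$. Their dimensions are $\rk_m(z)$ and $k_{j+m}(y)$. Since $1\in W$ and $c\pi(z)=\pi(cz)$, we have $U\subset UW\subset V_0$. Moreover $z$ lies in the $K$-span of $U$. If $c$ stabilizes $UW$, so does the indicator $1_I$ of a level set of $c$, which is a polynomial in $c$. Then $1_Iz\in V$, so $c$ is constant. Now apply (\ref{kn}).

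c) For each non-trivial class modulo $\Gamma_1$, fix a $K_1$-linear $\pi$ which vanishes at $1$ but not on this class. With the map attached to $z_1$, the relation $\pi(z)\in V$ gives the claim with $\rho=-z_1\pi(z_2)/(z_2\pi(z_1))$.
\end{proof}

\begin{lem}\label{gap}
Assume $(I_s)$. There is $m\ge1$ such that $\rk_m(z)\ge s$ whenever $z\in\Gamma^r$ is connected over $K_m$ and the $z_i$ are not all congruent modulo $\Gamma_1$.
\end{lem}
\begin{proof}
Consider the vanishing sums of at most $s$ elements of $\Gamma K_n^*$ which form a minimal dependent family over $K_n$. The classes of the terms modulo $K_n^*$ determine such a sum up to a factor. So the set $Y_n$ of all ratios of two terms is finite. By (\ref{gam}), there is $n'>n$ with $Y_n\cap\Gamma K_{n'}^*\subset\Gamma$. Put $n_1=1$, $n_{i+1}=n_i'$ and $m=n_s$.

Suppose that $\rk_m(z)<s$. Since $\rk_1(z)\ge2$, some $n=n_i$ with $i<s$ satisfies $\rk_n(z)=\rk_{n'}(z)$. Choose among the $z_i$ a basis of their $K_n$-span. It is also a basis of their $K_{n'}$-span. The expansion of any other $z_k$ in this basis gives a sum of the above kind, with terms in $\Gamma K_{n'}^*$, one of which is $-z_k$. Hence all its terms lie in $\Gamma$.

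Group these terms according to their classes modulo $\F_q^*$. By $(I_s)$ each group has sum zero, so by minimality there is only one group. Thus every $z_k$ is a $K_{n'}$-multiple of a single basis element. As the basis has at least two elements, $z$ is not connected over $K_{n'}$, nor over its subfield $K_m$.
\end{proof}

\topic{Cells}

A {\it cell of level $n$} is a set $\cC=a\Gamma_n^r$ with $a\in(K^*)^r$. The function $k_n$ has a constant value $k$ on $\cC$, its {\it dimension}. A cell containing a solution of $\sum y_i=0$ has dimension at least $1$.

Given $n_0\ge n$, let $N$ be the largest integer in $[n,n_0]$ such that $k_N(a)=k$ for some $a\in\cC$, and fix such an $a$. Write the points of $\cC$ as $y=ax$. The {\it depth} of $y$ is the largest $j\in[n,N]$ such that all the $x_i$ are congruent modulo $\Gamma_j$. Then:

\smallskip
(D1) If $N<n_0$, all cells of level $N+1$ in $\cC$ have dimension less than $k$.

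(D2) If a non-degenerate solution $y$ has depth $j<N$, then $k_{j+1}(y)<k$, and the $x_i$ occupy at least three cosets of $\Gamma_{j+1}$.
\smallskip

The first fact is the definition of $N$. The second is Lemma \ref{desc} with $m=1$, since two distinct cosets of $\Gamma_1$ span independent $K_1$-lines.

\subsection{\bf Counting non-mixing configurations}\

For $r\ge2$, put $e_s(r)=\lfloor(r-2)/(s-1)\rfloor$.

\begin{prop}\label{count}
Suppose that the fields of $M$ of positive characteristic have property $(I_s)$. For $L\ge2$ and $m_i\in M\setminus\{0\}$, equation (\ref{eq}) has, up to translation, at most $C(\log L)^{e_s(r)}$ non-degenerate solutions of diameter at most $L$. The constant does not depend on the $m_i$.
\end{prop}
\begin{proof}
a) We first take the coefficients in a field $K$ of $M$. By Theorem \ref{ess} we may assume that $K$ has characteristic $p$. Call {\it $n$-class} an orbit of the maps $y\mapsto bgy$, with $b\in\Gamma$ and $g\in\Gamma_n^r$. Since $\operatorname{Log}\Gamma$ is a lattice, for some $n_0=O(\log L)$ two solutions of diameter at most $L$ in the same $n_0$-class are translates of each other.

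Let $c_k$ be the largest number of $n_0$-classes met by the non-degenerate solutions in a cell of dimension at most $k$. Thus $c_k=0$ for $k\le0$. Consider a cell of dimension $k$ and level $n\le n_0$, and take $m$ from Lemma \ref{gap}.

The solutions of a given depth $j\le N-m$ lie in one $j$-class, hence in at most $p^{drm}$ classes of level $j+m$. By Lemmas \ref{desc} and \ref{gap} they satisfy $k_{j+m}(y)\le k-s+1$. A class is the union of the multiples of one cell by the scalars $b\in\Gamma$, so each of these classes contributes at most $c_{k-s+1}$.

The solutions of depth greater than $N-m$ lie in at most $p^{drm}$ classes of level $N+1$. Each contributes at most $1$ if $N=n_0$, and at most $c_{k-1}$ otherwise, by (D1). Therefore
$$c_k\le C(1+c_{k-1}+n_0\,c_{k-s+1}).$$
By induction, $c_k\le C(1+n_0)^{\lfloor(k-1)/(s-1)\rfloor}$. A cell of level $0$ has dimension $r-1$, and the result follows.

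b) For $M$ we use induction on $r$. Let $j$ be the highest layer containing some $m_i$. After applying $\phi_j$ to a solution, choose a minimal vanishing subsum among the terms of this layer. Let it have $b\ge2$ terms. By a), their relative positions can be chosen in $O((\log L)^{e_s(b)})$ ways. If $b<r$, their sum in $M$ is $T^\el m'$, where $\el$ is the position of one of them and $m'\ne0$ is determined by this choice. Merging them leaves a non-degenerate equation with $r-b+1$ terms. We conclude by $e_s(b)+e_s(r-b+1)\le e_s(r)$.
\end{proof}

The cumulant of $X_1,\dots,X_r$ is $\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\E\prod_{i\in I}X_i$, where $\pi$ runs over the partitions of $\{1,\dots,r\}$. For finite $\Phi\subset\widehat G\setminus\{0\}$, let $\cN(\Phi,r)$ be, as in \cite{CC16}, the set of $(\el_1,\dots,\el_r)$ such that the cumulant of the $T^{\el_i}\chi_{m_i}$ is non-zero for some $m_i\in\Phi$.

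\begin{thm}\label{cum}
Let the action be $s$-mixing and let $r\ge2$.

a) For every finite $\Phi$ there is $C$ such that, for all finite $D\subset\Z^d$,
$$|\cN(\Phi,r)\cap D^r|\le C\,|D|\,\bigl(\log(2+\diam D)\bigr)^{e_s(r)}.$$

b) If the action is not $(s+1)$-mixing, there is a finite $\Phi$ such that, for large $L$, the equations (\ref{eq}) with $m_i\in\Phi$ have at least $c(\log L)^{e_s(r)}$ non-degenerate solutions with $\el_1=0$ and $|\el_i|\le L$. In particular, the order of the bound in a) is attained for cubes.
\end{thm}
\begin{proof}
a) Let $M$ be generated by $\Phi$, and put $y_i=T^{\el_i}m_i$. The moment attached to a set $J$ of indices is $1$ if $\sum_Jy_i=0$, and $0$ otherwise. Suppose that the cumulant is non-zero, and let $I$ be proper and non-empty. Then some minimal zero-sum set $J$ meets both $I$ and $I^c$. Indeed, otherwise all these moments would factor as for two independent families.

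Choose $\el_1\in D$ and start with $I=\{1\}$. Given the $\el_i$ for $i\in I$, take $J$ as above and put $n=|J\setminus I|$. The known sum $\sum_{J\cap I}y_i$ and the $n$ new terms form a non-degenerate solution. By Lemma \ref{Is} and Proposition \ref{count}, there are $O((\log(2+\diam D))^{e_s(n+1)})$ choices for the new terms. Replace $I$ by $I\cup J$ and continue. The numbers $n$ add up to $r-1$, so the exponents add up to at most $e_s(r)$.

b) Some equation (\ref{eq}) with at most $s+1$ terms has infinitely many non-degenerate solutions up to translation. Let $M$ be generated by its coefficients. Since $e_{s+1}(s+1)=0$, Proposition \ref{count} shows that some field $K$ of $M$ fails $(I_{s+1})$. It has $(I_s)$. So there are $z_1,\dots,z_s\in\Gamma$ with sum $1$, such that $1,z_1,\dots,z_s$ are distinct modulo $\F_q^*$. By $(I_s)$, no proper non-empty subsum $z_J$ lies in $\F_q$.

Put $h=e_s(r)$. As $K$ is infinite, it contains a non-degenerate vanishing sum with $r-h(s-1)\ge2$ terms. Replace its last term $y$ by $yz_1^{p^n},\dots,yz_s^{p^n}$. The new sum is degenerate only if some $-yz_J^{p^n}$ is a subsum of the other terms. This excludes at most $2^r$ values of $n$.

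Do this $h$ times, with $1\le n\le N$. We get at least $(N-2^r)^h$ non-degenerate sums with $r$ terms and the same first term. They are distinct, because the term $yz_1^{p^n}$ is never replaced and determines $n$. The $i$-th term is a fixed element of $K$ times some $g\in\Gamma$ with $|\operatorname{Log}g|=O(p^N)$. So it is $a\gamma^{\el_i}$, with $a$ in a fixed finite set and $|\el_i|=O(p^N)$. Clear denominators and embed in $M$ to obtain $\Phi$. Finally, a non-degenerate solution has cumulant $1$.
\end{proof}

For three terms we need the shape of the solutions. A {\it progression of type $(p,v)$}, with $p$ prime and $v\in\Q^d\setminus\{0\}$, is a set $\{b+p^jv:j\ge0\}$ with $b\in\Q^d$.

\begin{lem}\label{prog}
For non-zero $m,m',\xi\in M$, the set of $\el$ such that $T^\el m+T^{\el'}m'=\xi$ for some $\el'$ is covered by $C$ progressions. Here $C$ and the finite set of possible types depend only on $M$.
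\end{lem}
\begin{proof}
If $m,m',\xi$ are not in the same layer, apply $\phi_j$ for the highest one. It determines $\el$, $\el'$ or $\el-\el'$, so there is at most one solution. Otherwise we may work in a field of $M$, of characteristic $p$ by Theorem \ref{ess}. We then have solutions of $y_1+y_2+y_3=0$, with $y_3$ fixed, in a cell of level $0$ and dimension $2$.

Take a finite set of solutions for which $y_1/y_2$ is not of the form $\rho^{p^j}$, with $\rho$ one of the finitely many elements in Lemma \ref{desc} c). Choose $n_0$ so that they lie in distinct cells of level $n_0$. By (D2) and Lemma \ref{desc} c) with $b=x_3$, they all have depth $N$. So they lie in one cell of level $N$. A cell of dimension $1$ contains at most one solution with given $y_3$. By (D1), our set has at most $p^{3d}$ elements.

The other solutions satisfy $y_1=-y_3\alpha^{p^j}$ with $\alpha=\rho/(1+\rho)$. If two of them have the same $\alpha$, then $\alpha\in\Gamma\setminus\F_q$, and $\el-p^j\operatorname{Log}\alpha$ is the same for all solutions with this $\alpha$. The finitely many remaining points are covered by one progression each.
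\end{proof}

\subsection{\bf Counting with weights}\

The logarithm in Theorem \ref{cum} is useless for sets of very large diameter. The next result replaces it. Let $u_1,\dots,u_r\ge0$ be functions on $M$, each supported on one non-zero orbit, with $\|u_i\|_2\le1$. The {\it weight} of a set of tuples $y$ is the sum over this set of $\prod u_i(y_i)$. A tuple is {\it $\delta$-scattered} if $(u_i*u_j)(y_i+y_j)\le\delta$ for all $i\ne j$.

\begin{prop}\label{weight}
There are a constant $C$ and a function $\varpi$, depending only on $M$ and $r$, with $\varpi(\delta)\to0$ as $\delta\to0$, such that:

i) $\|u_1*\dots*u_r\|_\infty\le\|u_1*\dots*u_r\|_2\le C$;

ii) for $r\ge2$, the $\delta$-scattered solutions of $y_1+\dots+y_r=0$ have weight at most $\varpi(\delta)$.
\end{prop}
\begin{proof}
By monotone convergence we may assume that the supports are finite. In steps a)--c) we replace $M$ by one of its fields $K$. The square of the $\ell^2$-norm in i) is the weight of the solutions of an equation with $2r$ terms. Every solution splits into non-degenerate blocks. So it is enough to show, for every $r$, that the non-degenerate solutions have bounded weight, and that the scattered ones among them have small weight. For $r=2$ the bounds are $1$ and $\delta$. Let $r\ge3$.

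a) {\it Characteristic $0$.} By Theorem \ref{ess} the non-degenerate solutions form boundedly many orbits. On one orbit, Cauchy--Schwarz bounds the weight by $\sum u_1u_2\le1$, and the scattered weight by $\delta^{1/2}\sum(u_1u_2)^{1/2}u_3\le\delta^{1/2}$.

b) {\it Characteristic $p$: boundedness.} We bound the weight of the non-degenerate solutions in a cell $\cC$, of any level $n$, by induction on its dimension $k$. Choose $n_0\ge n$ so that the points of each support are distinct modulo $\Gamma_{n_0}$, and take $N,a$ as before.

The cosets $B$ of $\Gamma_j$ in $\Gamma_n$, for $n\le j\le N$, are the nodes of a tree. Put $\nu(B)=r^{-1}\sum_i\sum_{x\in B}u_i(a_ix)^2\le1$. If $B$ is not a leaf, choose a child $B^*$ of largest mass and put $\lambda(B)=\nu(B)-\nu(B^*)$. For a leaf put $\lambda(B)=\nu(B)$. The children $B'\ne B^*$ have mass at most $\nu(B)/2$, so
$$\nu(B)^{3/2}-\sum_{B'\text{ child of }B}\nu(B')^{3/2}\ge(1-2^{-1/2})\,\lambda(B)\nu(B)^{1/2}.$$
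By telescoping, for every node $B_0$,
\begin{equation}\label{tel}
\sum_{B\subset B_0}\lambda(B)\nu(B)^{1/2}\le4\nu(B_0)^{3/2}.
\end{equation}

Attach a solution $y=ax$ to the smallest node $B$ containing all the $x_i$. If $B$ is not a leaf, its solutions lie in at most $p^{dr}$ cells $a(B_1\times\dots\times B_r)$, where the $B_i$ are children of $B$. By (D2), these cells have dimension less than $k$, and at least two of the $B_i$ differ from $B^*$. By induction and homogeneity, each cell contributes at most
\begin{equation}\label{node}
C\prod_i\nu(B_i)^{1/2}\le C\lambda(B)\nu(B)^{1/2}.
\end{equation}
A leaf contributes at most $C\nu(B)^{3/2}$. This follows from (D1) if $N<n_0$; if $N=n_0$, it carries at most one tuple of non-zero weight. Now (\ref{tel}) completes the induction. Thus i) holds in $K$ for every $r$.

c) {\it Characteristic $p$: scattered solutions.} Let $\varpi_k(\delta)$ be the supremum of their weight over all weights and all cells of dimension at most $k$. Then $\varpi_0=0$. Fix $\eps\in(0,1)$. Applying (\ref{tel}) to the maximal nodes of mass less than $\eps$, we see that all nodes of such mass together contribute at most $C\eps^{1/2}$. The remaining nodes satisfy
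\begin{equation}\label{big}
\sum_{\nu(B)\ge\eps}\lambda(B)\le4\eps^{-1/2}.
\end{equation}
At most $4\eps^{-5/2}$ of them have $\lambda(B)\ge\eps^2$, and these include the remaining leaves. Each contributes at most $p^{dr}\varpi_{k-1}(\delta)+\delta$, since a single scattered tuple has weight at most $\delta$.

There remain the nodes with $\nu(B)\ge\eps$ and $\lambda(B)<\eps^2$. A cell with at least three $B_i\neq B^*$ contributes at most $C\lambda(B)^{3/2}\le C\eps\lambda(B)$. By (\ref{big}) these cells give $C\eps^{1/2}$ in total.

Consider finally the cells with exactly two such indices, say $1$ and $2$. By Lemma \ref{desc} c) with $b\in B^*$, the ratio $y_1/y_2$ is the same for all solutions in one cell. So the pairs $(y_1,y_2)$ occurring there have total weight at most $C\lambda(B)$. Let $Q(\xi)$ be the weight of the pairs with sum $\xi$ which occur in scattered solutions of these cells. Then $\|Q\|_1\le C\eps^{-1/2}$ by (\ref{big}), and $\|Q\|_\infty\le\delta$. By i), the contribution is at most $\|Q\|_2\|u_3*\dots*u_r\|_2\le C\eps^{-1/4}\delta^{1/2}$. Altogether,
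$$\varpi_k(\delta)\le C\bigl(\eps^{1/2}+\eps^{-5/2}(\varpi_{k-1}(\delta)+\delta)+\eps^{-1/4}\delta^{1/2}\bigr),$$
and $\varpi_k(\delta)\to0$ by induction.

d) {\it Return to $M$.} Let $\bar u_i$ be the image of $u_i$ in the field of its layer. Additive relations are preserved, so $\|u_i^{*r}\|_2\le\|\bar u_i^{*r}\|_2\le C$. This bounds $\sum_yu_i(y)\chi_y$ in $L^{2r}(G)$, and H\"older's inequality gives i).

For ii), let $I$ be the set of indices in the highest layer $j$. A solution satisfies $\sum_I\phi_j(y_i)=0$, so $|I|\ge2$. Fix $\delta'>0$. The solutions for which $(\phi_j(y_i))_{i\in I}$ is $\delta'$-scattered have weight at most $C\varpi_K(\delta')$, where $\varpi_K$ is the function obtained for the field. Here i) is used to sum over the other variables.

Every other solution has two indices in $I$, say $1$ and $2$, with $\phi_j(y_1+y_2)$ in the set $X=\{\bar u_1*\bar u_2>\delta'\}$. By i), $|X|\le C\delta'^{-2}$. Let $Q$ be the restriction of $u_1*u_2$ to $\phi_j^{-1}(X)\cap\{u_1*u_2\le\delta\}$. Then $\|Q\|_1\le|X|$ and $\|Q\|_\infty\le\delta$. As above, the $\delta$-scattered solutions of this kind have weight at most $C\|Q\|_2\le C\delta^{1/2}/\delta'$. Take $\delta'=\delta^{1/4}$.
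\end{proof}

\section{\bf Application to limit theorems}

\subsection{\bf Preliminaries: summation sequences, moments}\

A {\it summation sequence} is a sequence of non-zero real summable functions $w_n$ on $\Z^d$. As in \cite{CC16}, it is {\it $\zeta$-regular} if the probability measures $\|w_n\|_2^{-2}|\widehat w_n|^2dt$ on $\T^d$ converge weakly to $\zeta$.

A centered $f\in L^2(G)$ has a spectral density $\varphi_f$, and $\|S_nf\|_2^2=\|w_n\|_2^{-2}\int|\widehat w_n|^2\varphi_f\,dt$. We call a real centered $f$ {\it regular} if $\inf_g\|\varphi_{f-g}\|_\infty=0$, where $g$ runs over the real centered trigonometric polynomials. This includes the functions with absolutely convergent Fourier series used in \cite{CC16}. For regular $f$ the density $\varphi_f$ is continuous.

We say that $(S_nf)$ is {\it asymptotically normal} if
$$\int e^{itS_nf}d\mu-e^{-t^2\|S_nf\|_2^2/2}\longrightarrow0\quad\text{for all real }t.$$
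For $\zeta$-regular weights and regular $f$, this means convergence in distribution to $\cN(0,\zeta(\varphi_f))$.

\begin{lem}\label{over}
Let $\cO=-\cO$ be a finite union of non-zero orbits. There is $h$ such that, for every function $u\ge0$ on $\cO$ with $\|u\|_2\le1$ and every finite $H\subset\widehat G$,
$$\sum_{\xi\in H}(u*u)(\xi)\le h+h^3|H|^{h+1}\|u\|_\infty^2 .$$
\end{lem}
\begin{proof}
By multilinearity, Proposition \ref{weight} applies to weights on $\cO$. We claim that, for large $h$, we cannot have $X-Y\subset\cO$ with $|X|=h$ and $|Y|\ge h^3$.

Otherwise, choose greedily $Y'\subset Y$ with $|Y'|=h$ and $|X-Y'|=h^2$. Take $u_1=u_3=h^{-1}1_{X-Y'}$ and $u_2=u_4=h^{-1}1_{Y'-X}$. The $h^4$ tuples
$$(x-y,\ y'-x,\ x'-y',\ y-x'),\qquad x,x'\in X,\quad y,y'\in Y',$$
have sum zero and total weight $1$. The sum of two given coordinates takes any value at most $h^3$ times, and $u_i*u_j>\delta$ at no more than $C\delta^{-2}$ points. So $1\le\varpi(\delta)+C\delta^{-2}h^{-1}$. This is false for small $\delta$ and large $h$.

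Now $(u*u)(\xi)\le\sum_{y\in\cO\cap(\xi-\cO)}u(y)^2$. By the claim, at most $h^3|H|^h$ points lie in $h$ or more of the sets $\xi-\cO$, $\xi\in H$. The result follows.
\end{proof}

The next proof uses the method of moments, as in Leonov's work \cite{Leo}. Write $\|F\|_{\mathbb A}=\sum_\xi|\widehat F(\xi)|$.

\begin{prop}\label{mix}
Let $g$ be a real centered trigonometric polynomial, and suppose that $\|w_n\|_\infty=o(\|w_n\|_2)$. There are probability densities $\rho_n$ on $G$ such that the functions $V_n=\rho_n*(S_ng)^2\ge0$ satisfy
$$\sup_n\|V_n\|_{\mathbb A}<\infty,\qquad\sup_\xi\bigl|\widehat{V_n}(\xi)-\widehat{(S_ng)^2}(\xi)\bigr|\to0,$$
and $\int e^{itS_ng}d\mu-\int e^{-t^2V_n/2}d\mu\to0$ for all real $t$.
\end{prop}
\begin{proof}
We may assume that $\|g\|_{\mathbb A}\le1$. Then $S_ng=\sum_{y\in\cO}u_n(y)\chi_y$, with $\cO$ fixed as in Lemma \ref{over}, $\|u_n\|_2\le1$ and $\|u_n\|_\infty\to0$. For $X\subset\widehat G$, an {\it $X$-pairing} of a tuple $y$ is a partition of its indices into pairs $\{i,j\}$ with $y_i+y_j\in X$.

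a) {\it Almost all relations are paired.} Let $u\ge0$ on $\cO$ satisfy $\|u\|_2\le1$ and $\|u\|_\infty\le\delta<1$. The set $X_\delta=\{u*u>\delta\}\cup\{0\}$ has at most $C\delta^{-2}$ elements. Let $\eps_r(\delta)$ be the supremum, over $u$ and $\eta\in\widehat G$, of the weight of the $y\in\cO^r$ with sum $\eta$ and no $X_\delta$-pairing. We claim that $\eps_r(\delta)\to0$ as $\delta\to0$.

Clearly $\eps_0=0$ and $\eps_1(\delta)\le\delta$. Let $r\ge2$ and $\delta'\ge\delta$. If no $y_i+y_j$ lies in $X_{\delta'}$, then $y$ is $\delta'$-scattered. When $\eta\neq0$, it remains so after we add the coordinate $-\eta$ with weight $1_{\{-\eta\}}$. If some $y_i+y_j$ lies in $X_{\delta'}\subset X_\delta$, the other coordinates have no $X_\delta$-pairing. By Proposition \ref{weight},
$$\eps_r(\delta)\le\varpi(\delta')+C\delta'^{-2}\eps_{r-2}(\delta).$$
The claim follows by induction.

b) {\it The kernels.} The $j$-fold sumset $F_j$ of $X_\delta$ has at most $(j+1)^{|X_\delta|}$ elements. So $|F_{j+1}|\le(1+\delta)|F_j|$ for some $j$ bounded in terms of $\delta$. Put $F=F_j$ and $\rho=|F|^{-1}|\sum_{y\in F}\chi_y|^2$. Then $\widehat\rho(\xi)=|F\cap(F+\xi)|/|F|$ lies in $[0,1]$ and is at least $1-\delta$ on $X_\delta$. Its support $H$ has cardinality bounded in terms of $\delta$.

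Apply this to $u=|u_n|$ and $\delta=\delta_n\ge\|u_n\|_\infty$, obtaining $\rho_n$ and $H_n$. Let $\delta_n\to0$ so slowly that $|H_n|^j\|u_n\|_\infty\to0$ for every $j$. We have $\widehat{V_n}=\widehat{\rho_n}\cdot(u_n*u_n)$. It differs from $u_n*u_n$ by at most $\delta_n$ at every point, and Lemma \ref{over} bounds $\|V_n\|_{\mathbb A}$.

c) {\it The moments.} Let $Z$ be a standard normal variable independent of $V_n$. With sums over the $y\in\cO^r$ such that $\sum y_i=0$, we have
$$\int(S_ng)^rd\mu=\sum_y\prod_iu_n(y_i),\qquad\E(\sqrt{V_n}Z)^r=\sum_y\prod_iu_n(y_i)\sum_\pi\prod_{\{i,j\}\in\pi}\widehat{\rho_n}(y_i+y_j),$$
where $\pi$ runs over the $H_n$-pairings of $y$.

By a), the tuples with no $X_{\delta_n}$-pairing contribute $o(1)$ to both sums. A tuple with two $H_n$-pairings has three distinct indices with $y_i+y_j\in H_n$ and $y_i+y_k\in H_n$. By Proposition \ref{weight} i), such tuples contribute $O(|H_n|^2\|u_n\|_\infty)=o(1)$. For the other tuples, whose total weight is bounded, the sum over $\pi$ is $1+O(\delta_n)$. So the two moments differ by $o(1)$.

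Along any subsequence on which the uniformly bounded variables $V_n$ converge in law to some $V$, the moments of $S_ng$ thus converge to those of $\sqrt VZ$. This law is determined by its moments, which gives the last assertion.
\end{proof}

\subsection{\bf Limit laws and a criterion for the CLT}\

\begin{thm}\label{main}
Let $f$ be regular, and suppose that $\|w_n\|_\infty=o(\|w_n\|_2)$.

a) Every limit law of a subsequence of $(S_nf)$ is the law of $\sqrt VZ$, with $V\ge0$ and $Z$ an independent standard normal variable.

b) The sequence $(S_nf)$ is asymptotically normal if and only if
$$\beta_n(f):=\sup_{\xi\ne0}\Bigl|\int(S_nf)^2\,\overline{\chi_\xi}\,d\mu\Bigr|\longrightarrow0 .$$
\end{thm}
\begin{proof}
For $\eps\in(0,1)$, choose a real centered trigonometric polynomial $g$ with $\|S_nf-S_ng\|_2\le\eps$ for all $n$. Take $\rho_n,V_n$ from Proposition \ref{mix}. With constants depending only on $f$, we have $\int V_n=\|S_ng\|_2^2\le C$ and
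\begin{equation}\label{app}
\|(S_nf)^2-(S_ng)^2\|_1\le C\eps,\qquad\limsup_n\Bigl|\int e^{itS_nf}-\int e^{-t^2V_n/2}\Bigr|\le|t|\eps .
\end{equation}
The laws of the $V_n$ are tight, uniformly in $\eps$. Taking limit points in $n$, then as $\eps\to0$, gives a).

Put $\bar V_n=V_n-\int V_n$. If $(S_nf)$ is asymptotically normal, then (\ref{app}) with $t=1$ gives
$$\limsup_n\int\bigl(e^{-\bar V_n/2}-1+\bar V_n/2\bigr)\le C\eps .$$
The integrand is non-negative, and at least $\bar V_n^2/8$ where $\bar V_n<0$. Since $\bar V_n$ is centered, $\limsup\|\bar V_n\|_1\le C\sqrt\eps$. Hence $\limsup\beta_n(f)\le C\sqrt\eps$, and $\beta_n(f)\to0$.

Conversely, suppose that $\beta_n(f)\to0$. Choose a real polynomial $\psi$ with $|\psi(x)|\le1$ and $x\psi(x)\ge|x|-\eps$ on a bounded interval containing the values of all the $\bar V_n$. By (\ref{app}), $\bar V_n$ is within $C\eps$ in $L^1$ of $\rho_n*(S_nf)^2-\|S_nf\|_2^2$, whose Fourier coefficients are bounded by $\beta_n(f)$. Therefore
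$$\|\bar V_n\|_1\le\eps+\int\bar V_n\psi(\bar V_n)\le C\eps+\beta_n(f)\,\|\psi(\bar V_n)\|_{\mathbb A}=C\eps+o(1).$$
Together with (\ref{app}), this proves asymptotic normality.
\end{proof}

\begin{thm}\label{crit}
Suppose that, for every type $(p,v)$,
\begin{equation}\label{geo}
\sup_P\sum_{\el\in P\cap\Z^d}w_n(\el)^2=o(\|w_n\|_2^2),
\end{equation}
where $P$ runs over the progressions of this type. Then $(S_nf)$ is asymptotically normal for every regular $f$. Condition (\ref{geo}) holds whenever $(w_n)$ is $\zeta$-regular with $\zeta$ singular with respect to Lebesgue measure.
\end{thm}
\begin{proof}
Normalize so that $\|w_n\|_2=1$. Condition (\ref{geo}) implies $\|w_n\|_\infty\to0$. For a centered trigonometric polynomial $g$ and $\xi\ne0$,
\begin{equation}\label{coef}
\widehat{(S_ng)^2}(\xi)=\sum_{m,m'}\widehat g(m)\widehat g(m')\sum_{T^\el m+T^{\el'}m'=\xi}w_n(\el)w_n(\el').
\end{equation}
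In the inner sum, $\el$ and $\el'$ determine each other. Lemma \ref{prog} and Cauchy--Schwarz give $\beta_n(g)\to0$. By (\ref{app}) the same holds for $f$, and Theorem \ref{main} applies.

For the last assertion we use the classical $L^4$ bound for lacunary series. The non-zero differences of points of $P$ are distinct, so $w'=w_n1_P$ satisfies $\|\widehat{w'}\|_4^4\le2\|w'\|_2^4$. Since $\|w'\|_2^2\le\|\widehat w_n\|_{4/3}\|\widehat{w'}\|_4$, we get
$$\|w'\|_2\le2^{1/4}\|\widehat w_n\|_{4/3}\le2^{1/4}\|\widehat w_n\|_1^{1/2}.$$
If $\zeta$ is singular, it is carried by an open set $U$ of arbitrarily small Lebesgue measure $|U|$. Then $\int_{U^c}|\widehat w_n|^2\to0$, so $\limsup\|\widehat w_n\|_1\le|U|^{1/2}$.
\end{proof}

\subsection{\bf Examples of limit theorems}\

\medskip\noindent{\bf Example 1: sequences of sets}

\begin{thm}\label{fol}
For every F\o{}lner sequence $(D_n)$ in $\Z^d$ and every regular $f$,
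$$|D_n|^{-1/2}\sum_{\el\in D_n}T^\el f\ \overset{distr}{\longrightarrow}\ \cN(0,\varphi_f(0)).$$
For arbitrary finite sets with $\log(2+\diam D_n)=o(|D_n|)$, these sums are asymptotically normal.
\end{thm}
\begin{proof}
The indicators of a F\o{}lner sequence are $\delta_0$-regular. A progression of a given type meets a set $D$ in $O(\log(2+\diam D))$ points. In both cases Theorem \ref{crit} applies.
\end{proof}

The next result shows that the condition for arbitrary sets cannot be weakened.

\begin{thm}\label{three}
If the action is $3$-mixing, then $(S_nf)$ is asymptotically normal for every regular $f$ and all weights with $\|w_n\|_\infty=o(\|w_n\|_2)$. Otherwise, this fails for some trigonometric polynomial $f$ and some $w_n=1_{D_n}$, with $|D_n|\to\infty$ and $\log\diam D_n=O(|D_n|)$.
\end{thm}
\begin{proof}
In the first case, $e_3(3)=0$. By Proposition \ref{count}, the inner sum in (\ref{coef}) has a bounded number of terms, uniformly in $\xi\ne0$. Hence $\beta_n(g)\to0$, and we conclude as before.

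In the second case, apply Theorem \ref{cum} b) with $s=2$, $r=3$ and $L=n$. Some $m_1,m_2,m_3\in\Phi$ give $N\ge c\log n$ solutions $(0,\el_2,\el_3)$ of size at most $n$. Let $D_n$ be the set of all these $\el_2$ and $\el_3$, so that $N\le|D_n|\le2N$. For $f=\sum_{m\in\Phi}(\chi_m+\chi_{-m})$, all terms in (\ref{coef}) are non-negative. Taking $\xi=-m_1$ gives $\beta_n(f)\ge1/2$.
\end{proof}

For instance, let $X_\el=\pm1$ be the coordinate characters in Ledrappier's example, and $D_n=\{(2^k,0),(0,2^k):0\le k<n\}$. Then $\sum_{D_n}X_\el=(1+X_{(0,0)})\sum_{k<n}X_{(2^k,0)}$, and the limit law is $\frac12\delta_0+\frac12\cN(0,2)$. Such mixtures are familiar from the Erd\H{o}s--Fortet example for lacunary series (see \cite{CL}).

\medskip\noindent{\bf Example 2: random walks}\smallskip

Let $(Z_k)$ be a random walk on $\Z^d$ starting at $0$, whose i.i.d.\ steps are not almost surely zero. Let $w_n(\el)=\#\{k<n:Z_k=\el\}$.

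\begin{thm}\label{rw}
There is a probability measure $\zeta$ on $\T^d$ such that, for almost every path and every regular $f$,
$$\|w_n\|_2^{-1}\sum_{k<n}T^{Z_k}f\ \overset{distr}{\longrightarrow}\ \cN(0,\zeta(\varphi_f)).$$
If the walk is recurrent, $\zeta$ is the Haar measure of the annihilator of the group $\Lambda$ generated by the possible steps. If it is transient, $\widehat\zeta(h)$ is proportional to $\mathcal G(h)=\sum_{k\ge0}\PP(Z_k=h)+\sum_{k\ge1}\PP(Z_k=-h)$.
\end{thm}
\begin{proof}
Put $I_n(h)=\sum_\el w_n(\el)w_n(\el+h)$, the number of $j,k<n$ with $Z_j-Z_k=h$. The ergodic theorem for the shift $\sigma$ on the steps gives $I_n(h)/n\to\mathcal G(h)\in[0,\infty]$ almost surely. (For the lower bound, truncate $|j-k|$.)

a) {\it Recurrent case.} Let $h\in\Lambda\setminus\{0\}$ and $\eps\in(0,1)$. The counting measure on $\Lambda$ is invariant, so an excursion from $0$ visits $h$ once on average. Let $J$ be the largest $j\ge1$ such that the first $j-1$ excursions visit $h$ fewer than $(1-\eps)j$ times. Lower deviations of sums of non-negative i.i.d.\ variables are exponentially unlikely, so $\E J^2<\infty$.

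If $\el$ is first visited at time $k<n$ and $w_n(\el+h)<(1-\eps)w_n(\el)$, then $w_n(\el)\le J\circ\sigma^k$. By the ergodic theorem, such sites contribute $O(n)$ to $I_n(0)$. Hence
$$(1-\eps)(I_n(0)-O(n))\le I_n(h)\le I_n(0).$$
Since $I_n(0)/n\to\infty$, we get $I_n(h)/I_n(0)\to1_\Lambda(h)$ for all $h\in\Z^d$. So $(w_n)$ is $\zeta$-regular. As $\Lambda\neq\{0\}$, the measure $\zeta$ is singular, and Theorem \ref{crit} applies.

b) {\it Transient case.} Here $\mathcal G$ is finite, which gives $\zeta$-regularity. We check (\ref{geo}) for one of the countably many types. Put $N_n=\sup_P\#\{k<n:Z_k\in P\}$. The variables $Y_k=\#\{j\ge k:Z_j=Z_k\}$ are stationary, ergodic and integrable. For every $B$,
$$\sum_{\el\in P}w_n(\el)^2\le2BN_n+2\sum_{k<n}Y_k1_{\{Y_k>B\}}.$$
Since $I_n(0)\ge n$, it suffices to show that $N_n=o(n)$.

Given $R$, all but $C_R$ points of $P$ are at distance more than $R$ from the rest of $P$. The exceptional points receive at most $C_RI_n(0)^{1/2}=o(n)$ visits. Cut time into blocks of length $m$. A block whose path has diameter at most $R$ visits at most one of the other points. By the law of large numbers,
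$$\limsup_n\frac{N_n}n\le\PP\bigl(\diam\{Z_0,\dots,Z_{m-1}\}>R\bigr)+\frac1m\,\E\bigl(I_m(0)^{1/2}\bigr).$$
Let $R\to\infty$, then $m\to\infty$, using $\E I_m(0)\le m\,\mathcal G(0)$.
\end{proof}

\section{\bf Appendix: modules and finitely generated fields}

\begin{proof}[Proof of Lemma \ref{filt}]
By primary decomposition, $M$ embeds in a finite sum $\bigoplus N(\mathfrak p)$. Here $\mathfrak p$ runs over the associated primes of $M$, and $N(\mathfrak p)$ is finitely generated with $\mathfrak p$ as its only associated prime. The module $N(\mathfrak p)$ embeds in its localization at $\mathfrak p$. This localization has finite length over $\mathcal L_{\mathfrak p}$, with composition factors $\operatorname{Frac}(\mathcal L/\mathfrak p)$. Concatenate the composition series and intersect them with $M$.
\end{proof}

\topic{The group $\Gamma$}

Let $K$ be a field of $M$ of characteristic $p$. It is finitely generated, so $K^*/\F_q^*$ embeds in the divisor group of a normal projective model of $K$, and is free abelian. Its subgroup $\Gamma/\F_q^*$ has rank $d$, so it is contained in the span of finitely many basis elements. Being saturated, it is a direct summand isomorphic to $\Z^d$. Hence $\operatorname{Log}\Gamma$ is a lattice and $K^*/\Gamma$ is free. A free abelian group has no non-zero element divisible by all powers of $p$, and (\ref{gam}) follows.

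\end{document}
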